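\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbB}{\mathbb B}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\frg}{\mathfrak g}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfh}{\mathbf h}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\al}{\alpha}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\tE}{\widetilde E}
\newcommand{\tF}{\widetilde F}
\newcommand{\tC}{\widetilde C}
\newcommand{\tPsi}{\widetilde\Psi}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\HOM}{\operatorname{HOM}}
\newcommand{\rgmod}{R\text{\rm-gmod}}
\newcommand{\trgmod}{\widetilde R\text{\rm-gmod}}

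\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{thm}[df]{Theorem}
\newtheorem{pro}[df]{Proposition}
\newtheorem{lem}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{ex}[df]{Example}

\title[Localized Quantum Coordinate Rings and Cellular Crystals]
{Localized Quantum Coordinate Rings and Cellular Crystals: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a quiver Hecke algebra of finite type and let $\trgmod$ be the
localization of its category of finite-dimensional graded modules.
Nakashima proved that the self-dual simple objects of $\trgmod$ form a crystal,
isomorphic to the cellular crystal $\bbB_\bfi$ of any reduced longest word
$\bfi$. We give a short proof of this theorem, uniform in the Lie type and in the
word. Its main step is an induction on the length of the word which uses only the
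tensor product rule of crystals. The same induction shows that every cellular
crystal of Kac--Moody type is connected.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\frg$ be a simple Lie algebra and $R$ an associated quiver Hecke algebra of
Khovanov--Lauda \cite{KL,KL2} and Rouquier \cite{Rou}. The category $\rgmod$ of
finite-dimensional graded $R$-modules categorifies the unipotent quantum
coordinate ring, and Lauda and Vazirani \cite{LV} found an isomorphism $\Psi$
from the crystal of its simple modules onto $B(\infty)$. By inverting the
determinantial modules $C_\Lm$, Kashiwara, Kim, Oh and Park \cite{Loc} obtained a
category $\trgmod$ which categorifies the localized quantum coordinate ring.

On the combinatorial side, $B(\infty)$ sits inside the cellular crystal
$\bbB_\bfi=B_{i_1}\ot\cdots\ot B_{i_N}$ of a reduced longest word
$\bfi=i_1\cdots i_N$, whose underlying set is $\bbZ^N$. Nakashima
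\cite[Theorems 7.4 and 8.1]{N} discovered that localization fills up the rest of
$\bbZ^N$. He defined a crystal structure on the set $\bbB(\trgmod)$ of self-dual
simple objects by explicit formulas, and proved that
\begin{equation}\label{intro-iso}
\tPsi:\bbB(\trgmod)\longrightarrow\bbB_\bfi,\qquad
C_\Lm\circ S\longmapsto \bfh_\Lm+\Psi(S)
\end{equation}
is an isomorphism of crystals. Here $\Lm\mapsto\bfh_\Lm$ is a certain linear map
from the weight lattice $P$ to $\bbZ^N$. The purpose of this article is to give a
short proof of both statements (Theorem \ref{main}).

The proof in \cite{N} has two substantial parts. One is the direct verification
that the crystal operators are well defined and satisfy the axioms, by means of
R-matrices and an analysis of heads and socles. The other is the equality
\begin{equation}\label{intro-cover}
\bbB_\bfi=\bigcup_{\Lm\in P}\bigl(\bfh_\Lm+B(\infty)\bigr),
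\end{equation}
which gives the surjectivity of $\tPsi$. Kanakubo and Nakashima \cite{KaN}
obtained it for one special word in each Lie type, from the half potential on a
geometric crystal. In \cite{N} it is carried over to all words through the
explicit braid-type isomorphisms.

Kashiwara and Nakashima \cite{KN} later extended the isomorphism to all Weyl group
elements in symmetrizable Kac--Moody type. Their proof works with affinizations,
R-matrices and the rigidity of the localized category, and it yields the
connectedness of cellular crystals as a consequence. The underlying bijection is
also treated by Jung and Park \cite{JP}, in their study of the PBW, string and
$g$-vector parametrizations of localized crystals.

Our observation is that \eqref{intro-cover} follows from the tensor product rule
alone. Take $x\in\bbB_\bfi$ and apply $\te_{i_1}$ repeatedly. After finitely many
steps it acts only on the first factor. Since translation by $\bfh_\Lm$ commutes
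with $\te_{i_1}$, for large $\Lm$ a suitable power of $\te_{i_1}$ sends
\[
x+\bfh_\Lm\quad\text{to}\quad(0,\;x'+\bfh'_\Lm),
\]
where $\bfh'_\Lm$ is the vector attached to the shorter word $i_2\cdots i_N$ and
\emph{$x'$ does not depend on $\Lm$}. We may therefore continue by induction until
we reach the origin, and reading the path backwards we find
$x+\bfh_\Lm\in B(\infty)$. This is Proposition \ref{key}. It needs no inequalities
describing $B(\infty)$, no change of reduced word and no case distinction.

The direct verification is avoided by reversing the order of the argument. We
first show that \eqref{intro-iso} is a bijection of sets, and then that it turns
Nakashima's formulas into the crystal structure of $\bbB_\bfi$. Their
well-definedness and the crystal axioms follow at once.

We quote only the results needed to formulate the theorem (Kashiwara's embedding,
the theorem of Lauda--Vazirani and the construction of $\trgmod$), together with
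basic properties of induction and restriction from \cite{KL,KL2}. No result of
\cite{JP,KaN,KN,N} is assumed, but several ideas come from earlier work. The
translations by $\bfh_\Lm$ are due to \cite{KaN,N}. The case $x=\zero$ of
Proposition \ref{key} is \cite[Proposition 6.2]{N}, and the proof of Proposition
\ref{shift} is a condensed form of an argument in \cite[Sects.\,7, 8]{N}. Raising
an element successively along a reduced word is the idea of the string
parametrization \cite{BZ,K3,Lit}.

The article is arranged as follows. Sect.\,2 fixes notation. In Sect.\,3 we recall
cellular crystals and prove \eqref{intro-cover}. Sect.\,4 and Sect.\,5 collect what
we need on $\rgmod$ and on its localization. The main theorem is stated and proved
in Sect.\,6. In Sect.\,7 we apply the method to the connectedness of cellular
crystals.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

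Let $\frg$ be a finite-dimensional simple Lie algebra with simple roots
$\{\al_i\}_{i\in I}$, simple coroots $\{h_i\}_{i\in I}$ and fundamental weights
$\{\Lm_i\}_{i\in I}$. Put
\[
P=\bigoplus_{i}\bbZ\Lm_i,\qquad P_+=\sum_i\bbZ_{\geq0}\Lm_i,\qquad
Q_+=\sum_i\bbZ_{\geq0}\al_i,\qquad \rho=\sum_i\Lm_i .
\]
The Weyl group $W$ is generated by the reflections
$s_i(\lm)=\lm-\lan h_i,\lm\ran\al_i$. Its longest element $w_0$ has length $N$,
and a reduced word of $w_0$ is called a \emph{reduced longest word}. Every
$i\in I$ occurs in such a word. We define $i^*\in I$ by $w_0\Lm_{i^*}=-\Lm_i$.

If $i_1\cdots i_l$ is a reduced word, then $s_{i_l}\cdots s_{i_{k+1}}h_{i_k}$ is a
positive coroot for each $k$. Hence
\begin{equation}\label{pos}
\lan h_{i_k},s_{i_{k+1}}\cdots s_{i_l}\Lm\ran\geq0\quad(\Lm\in P_+),\qquad
\lan h_{i_k},s_{i_{k+1}}\cdots s_{i_l}\rho\ran\geq1 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
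\section{Crystals and Cellular Crystals}

\subsection{Crystals}\label{ss-cry}
We use crystals $(B,\wt,\{\vep_i\},\{\vp_i\},\{\te_i\},\{\tf_i\})$ in the sense of
\cite{K3}. In particular $\vp_i(b)=\vep_i(b)+\lan h_i,\wt(b)\ran$. For
$b,b'\in B$ the conditions $\tf_ib=b'$ and $b=\te_ib'$ are equivalent, and they
imply $\vep_i(b')=\vep_i(b)+1$ and $\wt(b')=\wt(b)-\al_i$. On a tensor product,
weights add and
\begin{equation}\label{tensor}
\begin{aligned}
\vep_i(b_1\ot b_2)&=\max\bigl(\vep_i(b_1),\ \vep_i(b_2)-\lan h_i,\wt(b_1)\ran\bigr),\\
\te_i(b_1\ot b_2)&=\begin{cases}
\te_ib_1\ot b_2&\text{if }\vp_i(b_1)\geq\vep_i(b_2),\\
b_1\ot\te_ib_2&\text{if }\vp_i(b_1)<\vep_i(b_2),\end{cases}\\
\tf_i(b_1\ot b_2)&=\begin{cases}
\tf_ib_1\ot b_2&\text{if }\vp_i(b_1)>\vep_i(b_2),\\
b_1\ot\tf_ib_2&\text{if }\vp_i(b_1)\leq\vep_i(b_2).\end{cases}
\end{aligned}
\end{equation}
The crystal $B_i=\{(n)_i\mid n\in\bbZ\}$ is given by
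\[
\wt((n)_i)=n\al_i,\quad \vp_i((n)_i)=-\vep_i((n)_i)=n,\quad
\te_i(n)_i=(n+1)_i,\quad \tf_i(n)_i=(n-1)_i,
\]
with $\vep_j=\vp_j=-\infty$ and $\te_j=\tf_j=0$ for $j\ne i$.

\subsection{Cellular crystal $\bbB_\bfi$}
Let $\bfi=i_1\cdots i_l$ be a reduced word of $w\in W$. Its \emph{cellular crystal}
is $\bbB_\bfi=B_{i_1}\ot\cdots\ot B_{i_l}$. We identify it with $\bbZ^l$ by
\[
x=(x_1,\dots,x_l)=(-x_1)_{i_1}\ot\cdots\ot(-x_l)_{i_l},
\]
and write $\zero=(0,\dots,0)$. For the empty word, $\bbB_\emptyset=\{\zero\}$ with
$\wt=0$ and all $\vep_i=-\infty$. Consider the linear forms
\[
\sigma_k(x)=x_k+\sum_{j<k}\lan h_{i_k},\al_{i_j}\ran x_j\qquad(1\leq k\leq l).
\]
Iterating \eqref{tensor} gives the following standard description. For $i$
occurring in $\bfi$,
\begin{equation}\label{explicit}
\wt(x)=-\sum_kx_k\al_{i_k},\qquad \vep_i(x)=\max\{\sigma_k(x)\mid i_k=i\}.
\end{equation}
The operator $\te_i$ subtracts $1$ from $x_k$ for the first $k$ attaining this
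maximum, and $\tf_i$ adds $1$ to $x_k$ for the last such $k$. In particular
$\te_i$ and $\tf_i$ never vanish, so they are mutually inverse bijections of
$\bbB_\bfi$. If $i$ does not occur in $\bfi$, then $\vep_i=-\infty$.

For $\Lm\in P$ set
\begin{equation}\label{def-h}
m_k=\lan h_{i_k},s_{i_{k+1}}\cdots s_{i_l}\Lm\ran,\qquad
\bfh_\Lm=(m_1,\dots,m_l)\in\bbB_\bfi .
\end{equation}
The vector $\bfh_\Lm$ depends linearly on $\Lm$.

\begin{lem}\label{trans}
We have $\sigma_k(\bfh_\Lm)=-\lan h_{i_k},w\Lm\ran$ for all $k$. For
$x\in\bbB_\bfi$ and $i$ occurring in $\bfi$,
\begin{align*}
\te_i(x+\bfh_\Lm)&=\te_i(x)+\bfh_\Lm,&
\vep_i(x+\bfh_\Lm)&=\vep_i(x)-\lan h_i,w\Lm\ran,\\
\tf_i(x+\bfh_\Lm)&=\tf_i(x)+\bfh_\Lm,&
\wt(x+\bfh_\Lm)&=\wt(x)+w\Lm-\Lm.
\end{align*}
\end{lem}

\begin{proof}
Put $\lm_k=s_{i_{k+1}}\cdots s_{i_l}\Lm$, so that $\lm_0=w\Lm$ and $\lm_l=\Lm$.
Since $\lm_{k-1}=s_{i_k}\lm_k$, we have $m_k\al_{i_k}=\lm_k-\lm_{k-1}$ and
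$\lan h_{i_k},\lm_{k-1}\ran=-m_k$. The sums defining $\wt$ and $\sigma_k$
telescope:
\[
\wt(\bfh_\Lm)=\lm_0-\lm_l,\qquad
\sigma_k(\bfh_\Lm)=m_k+\lan h_{i_k},\lm_{k-1}-\lm_0\ran=-\lan h_{i_k},w\Lm\ran .
\]
Thus adding $\bfh_\Lm$ shifts all the $\sigma_k$ with $i_k=i$ by the same amount,
and does not change the positions at which the maximum in \eqref{explicit} is
attained.
\end{proof}

\subsection{Paths from the origin}\label{ss-key}
The next proposition is the main step of the article.

\begin{pro}\label{key}
For every $x\in\bbB_\bfi$ there are integers $a_k\leq c_k$ $(1\leq k\leq l)$, all
equal to $0$ if $x=\zero$, with the following property. If $\Lm\in P$ and
$\bfh_\Lm=(m_1,\dots,m_l)$ satisfies $a_k+m_k\geq0$ for all $k$, then
\begin{equation}\label{path}
x+\bfh_\Lm=\tf_{i_1}^{\,c_1+m_1}\tf_{i_2}^{\,c_2+m_2}\cdots
\tf_{i_l}^{\,c_l+m_l}\,\zero .
\end{equation}
Note that all the exponents are non-negative.
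\end{pro}

\begin{proof}
Call an arrow $z\to\tf_jz$ \emph{good} if $\vep_j(z)\geq0$. We prove the
proposition by induction on $l$, together with the assertion that all arrows of
the path \eqref{path} are good. For $l=0$ there is nothing to prove.

Let $l>0$, $i=i_1$ and $\bfi'=i_2\cdots i_l$. Write the elements of
$\bbB_\bfi=B_i\ot\bbB_{\bfi'}$ as $(t,z)=(-t)_i\ot z$. Then
$\bfh_\Lm=(m_1,\bfh'_\Lm)$, where $\bfh'_\Lm=(m_2,\dots,m_l)$ is the vector
\eqref{def-h} for the word $\bfi'$. We have $\vp_i((-t)_i)=-t$,
$\vep_i((0)_i)=0$, and $\vp_j((0)_i)\leq0$ for all $j\in I$. So \eqref{tensor}
gives:
\begin{enumerate}
\item[(a)] $\te_i(t,z)=(t,\te_iz)$ if $t+\vep_i(z)>0$, and $\te_i(t,z)=(t-1,z)$
otherwise;
\item[(b)] if $\vep_j(z)\geq0$, then $\tf_j(0,z)=(0,\tf_jz)$ and
$\vep_j(0,z)\geq0$;
\item[(c)] $\vep_i(0,z)\geq0$ for every $z$.
\end{enumerate}
Write $x=(a_1,y)$ and put
\[
r=\max\bigl(0,\ a_1+\vep_i(y)\bigr),\qquad c_1=a_1+r,\qquad
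x'=\te_i^{\,r}y\in\bbB_{\bfi'} .
\]
(If $i$ does not occur in $\bfi'$, then $r=0$ and $x'=y$.) Let $a_k,c_k$
$(2\leq k\leq l)$ be the integers which the induction hypothesis attaches to $x'$.
None of these data involves $\Lm$. If $x=\zero$, then $a_1=r=0$ and $x'=\zero$, so
all $a_k$ and $c_k$ vanish.

By (a), the first $r$ applications of $\te_i$ to $x$ act on the second factor and
all later ones act on the first factor:
\[
\te_i^{\,r+s}x=(a_1-s,\ x')\qquad(s\geq0).
\]
Now let $\Lm$ be as in the statement. Taking $s=a_1+m_1\geq0$, we get
$\te_i^{\,c_1+m_1}x=(-m_1,x')$. By Lemma \ref{trans} this gives
$\te_i^{\,c_1+m_1}(x+\bfh_\Lm)=(0,x'+\bfh'_\Lm)$, that is,
\begin{equation}\label{step}
x+\bfh_\Lm=\tf_i^{\,c_1+m_1}(0,\ x'+\bfh'_\Lm).
\end{equation}
The arrows in \eqref{step} are good by (c), because $\tf_i$ increases $\vep_i$.

By induction,
$x'+\bfh'_\Lm=\tf_{i_2}^{\,c_2+m_2}\cdots\tf_{i_l}^{\,c_l+m_l}\zero$ in
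$\bbB_{\bfi'}$, along good arrows. By (b), the map $z\mapsto(0,z)$ takes good
arrows to good arrows of the same color. Hence
\[
(0,\ x'+\bfh'_\Lm)=\tf_{i_2}^{\,c_2+m_2}\cdots\tf_{i_l}^{\,c_l+m_l}\,\zero
\]
in $\bbB_\bfi$, along good arrows. Substituting this into \eqref{step} completes
the induction.
\end{proof}

\begin{ex}
Let $\frg=\mathfrak{sl}_3$, $\bfi=121$ and $x=(1,0,0)$. The first step of the
recursion gives $r=1$ and $x'=(0,-1)$, and one finds $(a_1,a_2,a_3)=(1,0,-1)$ and
$(c_1,c_2,c_3)=(2,0,-1)$. We may take $\Lm=\Lm_1$, for which $\bfh_\Lm=(0,1,1)$.
Then \eqref{path} reads $(1,1,1)=\tf_1^{\,2}\tf_2\,\zero$.
\end{ex}

\subsection{The crystal $B(\infty)$ inside $\bbB_\bfi$}\label{ss-binf}
From here to the end of Sect.\,6, $\bfi=i_1\cdots i_N$ is an arbitrary reduced
longest word. Let $B(\infty)$ be the crystal of $U_q^-(\frg)$ \cite{K1}. The
operators $\tf_i$ never vanish on it, and they generate it from an element
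$u_\infty$ with $\wt(u_\infty)=0$ and $\vep_i(u_\infty)=0$.

\begin{thm}[{\cite[\S2.2]{K3}, \cite[Proposition 4.2]{N1}}]
There is an injective map $B(\infty)\to B(\infty)\ot\bbB_\bfi$ which sends
$u_\infty$ to $u_\infty\ot\zero$, preserves $\wt,\vep_i,\vp_i$ and commutes with
all $\te_i,\tf_i$. Its image is contained in $u_\infty\ot\bbB_\bfi$.
\end{thm}

Write this map as $b\mapsto u_\infty\ot\iota(b)$. As the image is stable under
$\tf_i$, this operator must act on the second factor of $u_\infty\ot\iota(b)$. By
\eqref{tensor} this means $\vep_i(\iota(b))\geq0$, and then
$\vep_i(b)=\vep_i(\iota(b))$. So $\iota$ is injective, preserves $\wt$ and
$\vep_i$, and commutes with $\tf_i$. We use it to identify
\begin{equation}\label{binf}
B(\infty)=\{\tf_{j_1}\cdots\tf_{j_p}\zero\mid p\geq0,\ j_1,\dots,j_p\in I\}
\subset\bbB_\bfi .
\end{equation}
This is the realization used in \cite{N}, since a map commuting with all $\tf_i$
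is determined by the image of $u_\infty$. Below, $\te_i$ always denotes the
operator of $\bbB_\bfi$.

Let $\cH_\bfi$ be the lattice of all $h\in\bbZ^N$ such that $\sigma_k(h)$ depends
only on $i_k$.

\begin{cor}\label{cover}
We have $\cH_\bfi=\{\bfh_\Lm\mid\Lm\in P\}$ and
$\bbB_\bfi=\bigcup_{h\in\cH_\bfi}\bigl(h+B(\infty)\bigr)$.
\end{cor}

\begin{proof}
Lemma \ref{trans} shows that $\bfh_\Lm\in\cH_\bfi$. Given $h\in\cH_\bfi$, choose
$\Lm\in P$ with $-\lan h_{i_k},w_0\Lm\ran=\sigma_k(h)$ for all $k$. Then
$h=\bfh_\Lm$, since the system $(\sigma_k)_k$ is unitriangular.

Let $x\in\bbB_\bfi$. By \eqref{pos}, Proposition \ref{key} applies to $\Lm=n\rho$
for large $n$. Then $x+\bfh_\Lm\in B(\infty)$ by \eqref{binf}, that is,
$x\in\bfh_{-\Lm}+B(\infty)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modules over the Quiver Hecke Algebra}

\subsection{Induction and restriction}
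Let $R(\beta)$ $(\beta\in Q_+)$ be the quiver Hecke algebras attached to $\frg$,
over any field and for any admissible choice of the polynomials
$\mathcal Q_{i,j}(u,v)$; see \cite[\S1.2]{Loc}. Their defining relations will not
be needed. The category $\rgmod=\bigoplus_\beta R(\beta)\text{-gmod}$ of
finite-dimensional graded modules is monoidal under the convolution product
$\circ$, which is exact in each variable. Its unit is the trivial $R(0)$-module
$\one$.

Throughout, \emph{$\simeq$ means isomorphism up to grading shift}, and $\HOM$
denotes homomorphisms of all degrees. Let $L(i)$ be the one-dimensional simple
$R(\al_i)$-module. For a non-zero $M\in R(\beta)\text{-gmod}$ put
\[
E_iM=e(\al_i,\beta-\al_i)M,\qquad \wt(M)=-\beta,\qquad
\vep_i(M)=\max\{n\mid E_i^nM\ne0\},
\]
where $e(\al_i,\beta-\al_i)$ is the sum of the idempotents $e(\nu)$ with
$\nu_1=i$, and $E_iM$ is regarded as an $R(\beta-\al_i)$-module.

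\begin{pro}[{\cite[Proposition 2.18 and \S3.2]{KL}, \cite{KL2}}]\label{KL}
Let $S$ and $S'$ be simple modules in $\rgmod$.
\begin{enumerate}
\item The module $L(i)\circ S$ has a simple head $\tF_iS$. If $E_iS\ne0$, then
$E_iS$ has a simple socle $\tE_iS$.
\item If $\vep_i(S)=1$, then $E_iS$ is simple, and so $E_iS\simeq\tE_iS$.
\item Up to grading shifts, there is an exact sequence
\[
0\to (E_iS')\circ S\to E_i(S'\circ S)\to S'\circ E_iS\to0 .
\]
\end{enumerate}
\end{pro}

\subsection{Categorification of $B(\infty)$}
Each simple module has exactly one self-dual grading shift. So the set
$\bbB(\rgmod)$ of isomorphism classes of self-dual simple modules is identified
with the set of simple modules modulo $\simeq$. We put $\tE_iS=0$ if $E_iS=0$.

\begin{thm}[\cite{LV}]\label{LV}
The data $\wt,\vep_i,\tE_i,\tF_i$ make $\bbB(\rgmod)$ a crystal, and there is an
isomorphism of crystals $\Psi:\bbB(\rgmod)\to B(\infty)$.
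\end{thm}

By \eqref{binf} we regard $\Psi$ as an injective map to $\bbB_\bfi$. It preserves
$\wt$ and $\vep_i$, and satisfies $\Psi(\one)=\zero$ and
$\Psi(\tF_iS)=\tf_i\Psi(S)$. If $E_iS\neq0$, then $S\simeq\tF_i\tE_iS$, and
therefore also $\Psi(\tE_iS)=\te_i\Psi(S)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Localization of $\rgmod$}

\subsection{Determinantial modules and localization}
For $\Lm\in P_+$ with $\bfh_\Lm=(m_1,\dots,m_N)$, the \emph{determinantial module}
$C_\Lm=\mathbf M(w_0\Lm,\Lm)$ is the simple module
\begin{equation}\label{def-C}
C_\Lm=\tF_{i_1}^{\,m_1}\cdots\tF_{i_N}^{\,m_N}\one .
\end{equation}
It does not depend on $\bfi$ \cite{strat,Loc}. The category $\trgmod$ is the
localization of $\rgmod$ at the modules $C_{\Lm_i}$ $(i\in I)$. We use the
following properties of this construction. The last one is the definition of the
morphisms in $\trgmod$.

\begin{thm}[{\cite[Sects.\,2, 4 and 5]{Loc}}]\label{loc}
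The category $\trgmod$ is abelian and monoidal, and there is an exact monoidal
functor $\Phi:\rgmod\to\trgmod$. Moreover:
\begin{enumerate}
\item $C_\Lm\circ S\simeq S\circ C_\Lm$ for $\Lm\in P_+$ and every simple module
$S\in\rgmod$.
\item There are invertible objects $\tC_\Lm$ $(\Lm\in P)$ of $\trgmod$ such that
$\tC_\Lm\circ\tC_{\Lm'}\simeq\tC_{\Lm+\Lm'}$, and $\tC_\Lm\simeq\Phi(C_\Lm)$ for
$\Lm\in P_+$.
\item $\Phi$ sends simple modules to simple objects. Every simple object of
$\trgmod$ has exactly one self-dual grading shift, and is of the form
$\tC_\Lm\circ\Phi(S)$ with $\Lm\in P$ and $S$ simple.
\item For $\Lm,\Lm'\in P$ and simple modules $S,S'$,
\[
\HOM\bigl(\tC_\Lm\circ\Phi(S),\,\tC_{\Lm'}\circ\Phi(S')\bigr)\cong
\varinjlim_\mu\,\HOM(C_{\Lm+\mu}\circ S,\ S'\circ C_{\Lm'+\mu}),
\]
where $\mu\in P$ runs over the weights with $\Lm+\mu,\ \Lm'+\mu\in P_+$.
\end{enumerate}
\end{thm}

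By (3), the set $\bbB(\trgmod)$ of isomorphism classes of self-dual simple objects
is identified with the set of simple objects modulo $\simeq$. For $\Lm\in P$ and a
simple module $S$, the object $\tC_\Lm\circ\Phi(S)$ is simple because $\tC_\Lm$ is
invertible. We denote its class by
\[
[\Lm,S]\in\bbB(\trgmod).
\]
This is the element written $C_\Lm\circ S$ in \eqref{intro-iso} and in \cite{N}.
Every element of $\bbB(\trgmod)$ has this form.

\begin{lem}\label{frac}
\begin{enumerate}
\item If $\Lm\in P_+$ and $S$ is simple, then $C_\Lm\circ S$ is simple.
\item $[\Lm,S]=[\Lm',S']$ if and only if
$C_{\Lm+\mu}\circ S\simeq C_{\Lm'+\mu}\circ S'$ for some $\mu\in P$ with
$\Lm+\mu,\ \Lm'+\mu\in P_+$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The functor $\Phi$ is exact and preserves simplicity, so it preserves length.
The object $\Phi(C_\Lm\circ S)\simeq\tC_\Lm\circ\Phi(S)$ has length one.

(2) For ``if'', apply $\Phi$ and multiply by $\tC_{-\mu}$. For ``only if'',
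Theorem \ref{loc} (4) and (1) give a non-zero homomorphism
$C_{\Lm+\mu}\circ S\to C_{\Lm'+\mu}\circ S'$ for some $\mu$. Both modules are
simple, so it is an isomorphism.
\end{proof}

\subsection{Convolution with $C_\Lm$}

\begin{pro}\label{shift}
For $\Lm\in P_+$ and a simple module $S$, we have
$\Psi(C_\Lm\circ S)=\bfh_\Lm+\Psi(S)$.
\end{pro}

\begin{proof}
By \eqref{def-C}, \eqref{pos} and the case $x=\zero$ of Proposition \ref{key},
\[
\Psi(C_\Lm)=\tf_{i_1}^{\,m_1}\cdots\tf_{i_N}^{\,m_N}\zero=\bfh_\Lm ,
\]
which is the claim for $S=\one$. By Theorem \ref{LV} it remains to pass from $S$
to $\tF_iS$. The module $L(i)\circ(C_\Lm\circ S)\simeq C_\Lm\circ L(i)\circ S$ has
a simple head and maps onto the simple module $C_\Lm\circ\tF_iS$. Hence
$C_\Lm\circ\tF_iS\simeq\tF_i(C_\Lm\circ S)$. If the claim holds for $S$, then
Lemma \ref{trans} gives
\[
\Psi(C_\Lm\circ\tF_iS)=\tf_i\bigl(\bfh_\Lm+\Psi(S)\bigr)=\bfh_\Lm+\Psi(\tF_iS).
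\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Crystal $\bbB(\trgmod)$ and the Cellular Crystal $\bbB_\bfi$}

In our notation, the formulas of \cite[Sect.\,7]{N} read as follows. The powers of
$q$ which appear there only select the self-dual representative of each class.
\begin{align}
\tF_i[\Lm,S]&=[\Lm,\tF_iS],\label{def-F}\\
\tE_i[\Lm,S]&=\begin{cases}
[\Lm,\tE_iS]&\text{if }E_iS\ne0,\\
{}[\Lm-\Lm_{i^*},\ (\tE_iC_{\Lm_{i^*}})\circ S]&\text{if }E_iS=0,
\end{cases}\label{def-E}\\
\wt[\Lm,S]&=\wt(S)+w_0\Lm-\Lm,\qquad
\vep_i[\Lm,S]=\vep_i(S)-\lan h_i,w_0\Lm\ran,\label{def-wt}
\end{align}
and $\vp_i[\Lm,S]=\vep_i[\Lm,S]+\lan h_i,\wt[\Lm,S]\ran$.

\begin{thm}[{Nakashima \cite{N}}]\label{main}
\begin{enumerate}
\item The module $(\tE_iC_{\Lm_{i^*}})\circ S$ in \eqref{def-E} is simple. The
right-hand sides of \eqref{def-F}--\eqref{def-wt} depend only on the element
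$[\Lm,S]$, and they define a crystal structure on $\bbB(\trgmod)$.
\item For every reduced longest word $\bfi$, the map
\[
\tPsi:\bbB(\trgmod)\longrightarrow
\bbB_\bfi=\bigcup_{h\in\cH_\bfi}\bigl(h+B(\infty)\bigr),\qquad
[\Lm,S]\longmapsto\bfh_\Lm+\Psi(S)
\]
is a well-defined isomorphism of crystals.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that $\tPsi$ is a bijection. Let $\mu\in P$ be any weight with
$\Lm+\mu,\ \Lm'+\mu\in P_+$. By Proposition \ref{shift} and the injectivity of
$\Psi$,
\begin{align*}
C_{\Lm+\mu}\circ S\simeq C_{\Lm'+\mu}\circ S'
&\iff \bfh_{\Lm+\mu}+\Psi(S)=\bfh_{\Lm'+\mu}+\Psi(S')\\
&\iff \bfh_{\Lm}+\Psi(S)=\bfh_{\Lm'}+\Psi(S').
\end{align*}
In view of Lemma \ref{frac} (2), this says that $\tPsi$ is well defined and
injective. It is surjective by Corollary \ref{cover}.

Now fix $\Lm$ and $S$, and put $x=\bfh_\Lm+\Psi(S)$. By Lemma \ref{trans} and the
properties of $\Psi$ listed after Theorem \ref{LV}, the right-hand sides of
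\eqref{def-wt} are $\wt(x)$ and $\vep_i(x)$, and
\begin{equation}\label{easy}
\tPsi[\Lm,\tF_iS]=\tf_ix,\qquad\qquad
\tPsi[\Lm,\tE_iS]=\te_ix\quad\text{if }E_iS\ne0 .
\end{equation}

Suppose that $E_iS=0$, and put $C=C_{\Lm_{i^*}}$. Since
$-\lan h_i,w_0\Lm_{i^*}\ran=1$, Proposition \ref{shift} and Lemma \ref{trans} give
$\vep_i(C)=\vep_i(C\circ S)=1$. By Proposition \ref{KL} (2) and (3),
\[
(\tE_iC)\circ S\simeq(E_iC)\circ S\simeq E_i(C\circ S)\simeq\tE_i(C\circ S),
\]
so this module is simple. We have $[\Lm,S]=[\Lm-\Lm_{i^*},\,C\circ S]$ and
$E_i(C\circ S)\ne0$. Applying \eqref{easy} to this second presentation, we obtain
\[
\tPsi[\Lm-\Lm_{i^*},\ (\tE_iC)\circ S]=\te_ix .
\]

Thus, whichever presentation $[\Lm,S]$ is chosen, the formulas
\eqref{def-F}--\eqref{def-wt} compute the crystal structure pulled back from
$\bbB_\bfi$ by the bijection $\tPsi$. This proves both (1) and (2).
\end{proof}

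%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application: Connectedness of Cellular Crystals}

The inequalities \eqref{pos} and Sects.\,\ref{ss-cry}--\ref{ss-key} do not use the
finiteness of $W$. They hold verbatim for a Kac--Moody algebra, with $P$ its
weight lattice and $\rho\in P$ a weight such that $\lan h_i,\rho\ran=1$ for all
$i$. This gives a purely combinatorial proof of the following theorem, which is
due to \cite{KaN} in finite type and to \cite{KN} in symmetrizable type.

\begin{thm}
Let $\bfi=i_1\cdots i_l$ be a reduced word in the Weyl group of a Kac--Moody
algebra. Then the crystal graph of $\bbB_\bfi$ is connected.
\end{thm}

\begin{proof}
Let $x\in\bbB_\bfi$ and take $\Lm=n\rho$ with $n$ large. By \eqref{pos} and
Proposition \ref{key}, both $x+\bfh_\Lm$ and $\bfh_\Lm$ are connected to $\zero$,
and hence to each other. Translation by $-\bfh_\Lm$ is an automorphism of the
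crystal graph by Lemma \ref{trans}. Therefore $x$ is connected to $\zero$.
\end{proof}

The categorical theorem of \cite{KN} for a general Weyl group element is not
reproved here. Our Sects.\,5 and 6 use that $C_\Lm$ commutes with every simple
$R$-module, which is a feature of the longest element.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
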